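\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\norm}[1]{\lVert #1\rVert}
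\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kmin}{\kappa_{\textit{min}}}
\newcommand{\kmax}{\kappa_{\textit{max}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}

\title{Embezzlement, nearest points in unitary orbits,\\ and the classification of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Luijk, Stottmeister, Werner and Wilming determined, for every type of factor, how well its best and its worst normal states embezzle entanglement. Their proof rests on the Haagerup--St\o rmer classification of normal states up to approximate unitary equivalence. We give a short proof that starts from textbook properties of the continuous core. The main step is a variational proof of the Haagerup--St\o rmer distance formula, which treats all von Neumann algebras at once. After a small perturbation of one state, the closed unitary orbit of the other has a nearest point in the standard Hilbert space, and the first two derivatives at that point give the formula. The Connes--St\o rmer transitivity theorem and the diameter of the state space are obtained along the way. No separability assumption is needed.
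\end{abstract}

\section{Introduction}

Local unitaries do not create entanglement. As van Dam and Hayden observed \cite{vDH}, they can nevertheless withdraw it from a suitable shared resource while leaving almost no trace. Van Luijk, Stottmeister, Werner and Wilming \cite{LSWW} studied this task, called \emph{embezzlement}, for two parties described by a von Neumann algebra $\M$ and its commutant. They reduced it to a question about the marginal $\omega$ of the resource on $\M$, and measured the error by
\begin{equation}
 \kappa(\omega)=\sup_{n\in\NN}\ \sup_{\psi,\phi\in S_*(M_n)}\ \inf_{u\in\U(\M\ox M_n)}\norm{\omega\ox\psi-u(\omega\ox\phi)u^*}.
\end{equation}
A normal state with $\kappa(\omega)=0$ is called \emph{embezzling}. The infimum and supremum of $\kappa$ over all normal states are denoted $\kmin(\M)$ and $\kmax(\M)$. The main theorem of \cite{LSWW} computes these numbers, and shows in particular that $\kmax$ detects the subtype of a type $\III$ factor.

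\begin{introtheorem}[cf.\ Thms.~\ref{thm:min} and \ref{thm:max}]\label{thm:A}
For a factor $\M$, the two invariants are given by
\begingroup
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{c|ccccc}
 \text{type} & \I & \II & \III_0 & \III_\lambda,\ 0<\lambda<1 & \III_1\\ \hline\hline
 \kmin(\M) & 2 & 2 & 0\text{ or }2 & 0 & 0\\
 \kmax(\M) & 2 & 2 & 2 & 2\frac{1-\sqrt\lambda}{1+\sqrt\lambda} & 0
\end{array}
\]
\endgroup
If $\kmin(\M)=0$, then $\M$ has an embezzling state and $\kappa(\omega)<2$ for every normal state $\omega$. Both values of $\kmin$ occur in type $\III_0$. Unless $\M$ is a matrix algebra, $\kmax(\M)$ is the diameter of the normal state space modulo approximate unitary equivalence.
\end{introtheorem}

In \cite{LSWW}, this is proved for separable preduals, with $\kappa(\omega)<2$ asserted for faithful states. Our purpose is to give a simpler proof, and it happens to need neither restriction.

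\subsection*{Unitary orbits and the flow of weights}

Haagerup and St\o rmer \cite{HS} attach to each positive normal functional $\varphi$ a functional $\hat\varphi$ on the flow of weights. Most of the difficulty of Theorem~\ref{thm:A} lies in their distance formula:

\begin{introtheorem}[cf.\ Thm.~\ref{thm:distance}]\label{thm:B}
On any von Neumann algebra, the distance between the unitary orbits of two positive normal functionals $\varphi,\psi$ is $\norm{\hat\varphi-\hat\psi}$.
\end{introtheorem}

The proof in \cite{HS} goes type by type. It uses spectral rearrangement for semifinite factors, generalized traces in type $\III_\lambda$, a martingale argument in type $\III_0$, and the Connes--St\o rmer transitivity theorem \cite{CS} in type $\III_1$, followed by disintegration and a reduction to separable preduals. The proof of Theorem~\ref{thm:A} in \cite{LSWW} quotes this result, the description of the range of $\varphi\mapsto\hat\varphi$ from the same paper, and the diameters computed by Connes, Haagerup and St\o rmer \cite{CHS}. The later account in \cite{vL} also quotes the distance formula, and the recent strengthening of transitivity in \cite{LLSW} takes \cite{CS} as an input.

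We assume none of these results. To prove Theorem~\ref{thm:B}, we take the vectors $\xi,\eta$ representing $\varphi,\psi$ in the positive cone and maximize $\ip{u\xi u^*}{\eta}$. For matrices this is a classical method, which goes back to von Neumann \cite{vN} (see also \cite{Brockett}): at a maximum, the first derivative shows that the two matrices commute, and the second shows that their eigenvalues are ordered in the same way. Two observations carry it over to von Neumann algebras.
\begin{enumerate}
 \item Compactness is not needed. After an arbitrarily small positive perturbation of $\eta$, the maximum is attained on the closed orbit. This is the nearest point principle of Stechkin and Edelstein \cite{Stechkin,Edelstein}, with the iteration of Borwein and Preiss \cite{BP}.
 \item Eigenvalues are not needed. Being ordered in the same way can be expressed as the central orthogonality of two projections in the core. If this fails, one integral over the dual action produces a direction in $\M$ along which the second derivative has the wrong sign.
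\end{enumerate}
The orbit $u\xi u^*$ and the commutators $[\xi,a]$ already appear in \cite{CS}, where a unitary is assembled from small partial isometries by a maximality argument. To our knowledge, the variational proof is new.

\subsection*{The best and the worst states}

As in \cite{LSWW}, Theorem~\ref{thm:B} identifies $\kappa(\omega)$ with the diameter of the orbit of $\hat\omega$ under the flow of weights $\theta$. We then obtain embezzling states by averaging, and we express $\kmax$ as an operator norm:
\[
 \kmax(\M)=\sup_{s\in\RR}\norm{(\theta_s-\id)R},\qquad R=\int_0^\infty e^{-r}\theta_{-r}\,dr .
\]
The exponential average $R$ comes from the description of the range in \cite[Sec.~6]{HS}, of which we need only a weak form with a short direct proof. The formula replaces the analysis of periodic states in type $\III_\lambda$ and the topological model of the flow in type $\III_0$ that are used in \cite{LSWW}.

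\section{Conclusion and outlook}

In the proof below, the subtype of a factor enters only at the end, in two questions about a classical flow: whether it has an invariant probability measure, and what the norm of a convolution operator is. The cited background is listed in Section~\ref{sec:pre}. One feature of the method is that the unitaries are found by optimizing and are not given by a formula. It would be interesting to know whether gradient ascent for $\ip{u\xi u^*}{\eta}$ leads to explicit embezzling unitaries in concrete models.

\subsection*{Notation and standing conventions}

We write $\U(\M)$, $\M_*^+$ and $S_*(\M)$ for the unitaries, positive normal functionals and normal states of $\M$. The support of $\varphi$ is $s(\varphi)$, and $x\varphi x^*=\varphi(x^*\,\cdot\,x)$. Inner products are conjugate linear in the first variable, and $1_A$ is the indicator function of $A$. We put
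\[
 d(\varphi,\psi)=\inf_{u\in\U(\M)}\norm{u\varphi u^*-\psi},\qquad
 \diam(S_*(\M)/\!\sim)=\sup_{\varphi,\psi\in S_*(\M)}d(\varphi,\psi).
\]

\section{Preliminaries}\label{sec:pre}

\subsection{The core and Haagerup's $L^p$-spaces}

The following facts can be found in \cite[Chs.~I, II]{Terp} and \cite[Chs.~X, XII]{T2}.

The \emph{core} $\N\supset\M$ is the crossed product of $\M$ by a modular flow. It carries the dual action $(\theta_s)_{s\in\RR}$, whose fixed point algebra is $\M$, and a normal semifinite faithful trace $\tau$ with $\tau\circ\theta_s=e^{-s}\tau$. Put $T(y)=\int_\RR\theta_s(y)\,ds$. Each normal semifinite weight $\varphi$ on $\M$ has a density $h_\varphi$, affiliated with $\N$ and defined by $\varphi\circ T=\tau(h_\varphi\,\cdot\,)$. It is additive in $\varphi$ and has support $s(\varphi)$. If $\phi$ is faithful, the elements $xh_\phi^{it}$ with $x\in\M$, $t\in\RR$, span an ultraweakly dense subspace of $\N$. The core of $\M\ox M_n$ is $(\N\ox M_n,\theta\ox\id,\tau\ox\Tr)$, and $h_{\omega\ox\psi}=h_\omega\ox\rho$ if $\psi=\Tr(\rho\,\cdot\,)$.

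All sums and products of unbounded operators are taken in the $*$-algebra of $\tau$-measurable operators. Those satisfying $\theta_s(A)=e^{-s/p}A$ form the space $L^p(\M)$. The map $\varphi\mapsto h_\varphi$ extends to an isometric order isomorphism of $\M$-bimodules $\M_*\to L^1(\M)$, and one sets $\tr h_\varphi=\varphi(1)$. The space $L^2(\M)$ is a Hilbert space with $\ip\xi\eta=\tr(\xi^*\eta)$, on which $\M$ acts boundedly from both sides. For $\xi,\eta\in L^2(\M)$ we have $\tr(\xi\eta)=\tr(\eta\xi)$ and $\norm{\xi\eta}_1\le\norm\xi\norm\eta$. Finally,
\begin{equation}\label{eq:mass}
 \tau(e_\varphi)=\varphi(1),\qquad\text{where } e_\varphi:=1_{(1,\infty)}(h_\varphi),\quad\varphi\in\M_*^+ .
\end{equation}

We note two consequences. If a projection $r\in\M$ commutes with $h_\varphi$, then $e_{r\varphi r}=re_\varphi$, so that
\begin{equation}\label{eq:massr}
 \tau(re_\varphi)=\varphi(r).
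\end{equation}
Next, let $a,b\in\N$ be such that $T(a^*a)$ and $T(b^*b)$ are bounded. By the Cauchy--Schwarz inequality, the integral $T(a^*b)$ converges weakly to an element of $\M$. The definition of $h_\varphi$ says that $\varphi(T(b^*b))$ is the squared norm of $bh_\varphi^{1/2}$ in $L^2(\N,\tau)$. Polarization in $b$ and linearity in $\varphi$ give
\begin{equation}\label{eq:pairing}
 \tr\big(T(a^*b)A\big)=\tau(bAa^*),\qquad A\in L^1(\M).
\end{equation}

\subsection{The flow of weights}\label{sec:fow}

The \emph{flow of weights} is the restriction of $\theta$ to the center $\Z$ of $\N$. Its orbits in $\Z_*$ are norm continuous. For semifinite $\M$, it is translation in the second variable of $Z(\M)\ox L^\infty(\RR)$. For a factor it is ergodic. As in \cite{LSWW}, we use it to define the subtypes \cite[Sec.~XII.1]{T2}. A type $\III$ factor has
\begin{itemize}
 \item type $\III_1$ if $\Z=\CC$,
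 \item type $\III_\lambda$, $0<\lambda<1$, if the flow is translation on $L^\infty(\RR/\gamma\ZZ)$ with $\gamma=-\log\lambda$,
 \item type $\III_0$ if the flow is aperiodic, i.e., $\theta_s\ne\id$ on $\Z$ for all $s\ne0$.
\end{itemize}
The Arveson spectrum of an ergodic flow equals its Connes spectrum and is therefore a closed subgroup of $\RR$. If the flow is aperiodic, this subgroup is all of $\RR$, which means that
\begin{equation}\label{eq:arveson}
 \Big\lVert\int_\RR f(t)\,\theta_t\,dt\Big\rVert_{\Z\to\Z}\ \ge\ \Big|\int_\RR f(t)e^{i\nu t}\,dt\Big|,\qquad f\in L^1(\RR),\ \nu\in\RR;
\end{equation}
see \cite[Secs.~XI.1, XI.2]{T2}. To produce examples, and for nothing else, we use that every properly ergodic nonsingular flow on a standard measure space is the flow of weights of a type $\III_0$ factor \cite[Thm.~XVIII.2.1]{T3}.

\section{The distance between unitary orbits}

Let $\M$ be any von Neumann algebra. Following \cite{HS}, define for $\varphi\in\M_*^+$
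\[
 \hat\varphi(z)=\tau(e_\varphi z),\qquad z\in\Z .
\]
This is a positive normal functional of norm $\varphi(1)$, and it does not change when $\varphi$ is conjugated by a unitary. Since $e_{c\varphi}=\theta_{-\log c}(e_\varphi)$, we have
\begin{equation}\label{eq:scaling}
 \hat{c\varphi}=c\,\hat\varphi\circ\theta_{\log c},\qquad c>0 .
\end{equation}

\begin{theorem}\label{thm:distance}
For all $\varphi,\psi\in\M_*^+$, we have $d(\varphi,\psi)=\norm{\hat\varphi-\hat\psi}$.
\end{theorem}

We prepare the proof with two lemmas and a proposition. The first lemma is the easy half of the theorem, and its proof is the one from \cite{HS}.

\begin{lemma}\label{lem:lipschitz}
$\norm{\hat\varphi-\hat\psi}\le\norm{\varphi-\psi}$ for all $\varphi,\psi\in\M_*^+$.
\end{lemma}

\begin{proof}
If $\varphi\le\rho$, then $h_\varphi\le h_\rho$, which forces $e_\varphi\wedge(1-e_\rho)=0$. Hence $e_\varphi$ is equivalent to a subprojection of $e_\rho$, and $\hat\varphi\le\hat\rho$. The functional $\rho=\varphi+(\psi-\varphi)_+=\psi+(\psi-\varphi)_-$ dominates both $\varphi$ and $\psi$. Therefore
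\[
 \norm{\hat\varphi-\hat\psi}\le(\hat\rho-\hat\varphi)(1)+(\hat\rho-\hat\psi)(1)=(\rho-\varphi)(1)+(\rho-\psi)(1)=\norm{\varphi-\psi}.\qedhere
\]
\end{proof}

\subsection{Nearest points}

\begin{lemma}[cf.\ \cite{Stechkin,Edelstein,BP}]\label{lem:nearest}
Let $C$ be a nonempty closed set of vectors of equal norm in a real Hilbert space. For every vector $\eta$ and every $\eps>0$, there are $\xi_1,\xi_2,\ldots\in C$ such that, with $\eta'=\eta+\eps\sum_{n\ge1}2^{-n}\xi_n$, the function $\ip{\,\cdot\,}{\eta'}$ attains its maximum on $C$.
\end{lemma}

\begin{proof}
Put $\eta_0=\eta$. Inductively, choose $\xi_n\in C$ at which $\ip{\,\cdot\,}{\eta_{n-1}}$ is within $8^{-n}$ of its supremum over $C$, and put $\eta_n=\eta_{n-1}+\eps2^{-n}\xi_n$. As $\norm{\xi_n}=\norm{\xi_{n+1}}$,
\[
 \eps\,2^{-n-1}\norm{\xi_n-\xi_{n+1}}^2=\ip{\xi_n-\xi_{n+1}}{\eta_n}+\ip{\xi_{n+1}-\xi_n}{\eta_{n-1}}\le 8^{-n-1}+8^{-n}.
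\]
Thus $\xi_n$ converges to some $\xi'\in C$. For $\zeta\in C$, passing to the limit in $\ip\zeta{\eta_{n-1}}\le\ip{\xi_n}{\eta_{n-1}}+8^{-n}$ gives $\ip\zeta{\eta'}\le\ip{\xi'}{\eta'}$.
\end{proof}

\subsection{The first and second variation}

\begin{proposition}\label{prop:variation}
Let $\varphi,\psi\in\M_*^+$, $\xi=h_\varphi^{1/2}$ and $\eta=h_\psi^{1/2}$. If $\ip{u\xi u^*}\eta\le\ip\xi\eta$ for all $u\in\U(\M)$, then $\norm{\varphi-\psi}=\norm{\hat\varphi-\hat\psi}$.
\end{proposition}

\begin{proof}
\emph{Step 1: The two derivatives.} For $a=a^*\in\M$, the smooth function $F(t)=\tr(e^{ita}\xi e^{-ita}\eta)$ is maximal at $t=0$. From $0=F'(0)=i\tr(a[\xi,\eta])$ for all such $a$, we get $\xi\eta=\eta\xi$. The resolvents of $\xi$ and $\eta$ are inverses in the algebra of measurable operators, so they commute as well. Thus $\xi$ and $\eta$ have a joint spectral measure in $\N$.

For $x,y\in\M$, put
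\[
 B(x,y)=\ip{[\xi,x]}{[\eta,y]}=\tr\big(x^*[\xi,[\eta,y]]\big).
\]
Then $B(a,a)=\tr([a,[a,\xi]]\eta)=-F''(0)\ge0$. If $a,b$ are self-adjoint, $B(a,b)$ is the inner product of two skew-adjoint vectors and hence real. It follows that
\begin{equation}\label{eq:hessian}
 \Re B(y,y)=B(a,a)+B(b,b)\ge0\qquad\text{for all } y=a+ib\in\M .
\end{equation}

\emph{Step 2: The projections $p_\infty=e_\varphi(1-e_\psi)$ and $q_\infty=e_\psi(1-e_\varphi)$ satisfy $p_\infty\N q_\infty=0$.} They are the increasing limits, as $L\to\infty$, of the joint spectral projections
\[
 p=1_{\{\eta\le1<\xi\le L\}},\qquad q=1_{\{\xi\le1<\eta\le L\}} .
\]
Fix $L>1$. Both $p$ and $q$ have finite trace by \eqref{eq:mass}. Since $\theta_s$ multiplies $\xi$ and $\eta$ by $e^{-s/2}$, the translates $\theta_s(p),\theta_s(q)$ are again joint spectral projections, and $T(p),T(q)\le2\log L$.

On the Hilbert space $\K=pL^2(\N,\tau)q$, the commutators with $\xi$ and $\eta$ are bounded:
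\[
 [\xi,v]=(\xi-1)p\,v+v\,(1-\xi)q,\qquad -[\eta,v]=(1-\eta)p\,v+v\,(\eta-1)q .
\]
The four multiplication operators on the right are positive and commute with each other, and the first and the last are injective. Consequently $Dv=[\xi,[\eta,v]]$ defines a negative injective operator, that is,
\begin{equation}\label{eq:negative}
 \ip v{Dv}_\tau<0\qquad\text{for all } 0\ne v\in\K .
\end{equation}
The operators $P_sv=\theta_s(p)v\,\theta_s(q)$ are orthogonal projections on $\K$ that commute with $D$. They are strongly continuous in $s$, vanish for $|s|\ge2\log L$, and satisfy $P_0=1$.

Now let $x\in\M$, and put
\[
 w=pxq\in\K,\qquad y=T(w)=\int_\RR\theta_s(p)\,x\,\theta_s(q)\,ds\in\M .
\]
Then $pyq=\int P_sw\,ds$. We apply \eqref{eq:pairing} with $a=q$, $b=x^*p$ and $A=[\xi,[\eta,y]]$. Since $T(a^*b)=y^*$ and $pAq=D(pyq)$, this gives
\[
 B(y,y)=\tau(x^*pAq)=\ip w{D(pyq)}_\tau=\int_\RR\ip{P_sw}{DP_sw}_\tau\,ds .
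\]
If $w\ne0$, the right-hand side is strictly negative by \eqref{eq:negative}, contrary to \eqref{eq:hessian}. Hence $p\M q=0$.

Complete $\varphi+\psi$ to a faithful weight $\phi$ by adding a normal semifinite weight with support $1-s(\varphi+\psi)$. Then $h_\phi^{it}$ commutes with $q$, so $pxh_\phi^{it}q=0$ for all $x\in\M$ and $t\in\RR$. By density, $p\N q=0$. Letting $L\to\infty$ proves the claim.

\emph{Step 3: Comparison of the norms.} By Step 2, there is a projection $c\in\Z$ with $p_\infty\le c$ and $q_\infty\le1-c$. The projection $r=1_{(0,\infty)}(h_\varphi-h_\psi)\in\M$ is the support of $(\varphi-\psi)_+$ and commutes with $h_\varphi$ and $h_\psi$. Using \eqref{eq:massr} and $e_\varphi-e_\psi=p_\infty-q_\infty$, we obtain
\[
 \norm{\varphi-\psi}=\tau\big((2r-1)(e_\varphi-e_\psi)\big)\le\tau(p_\infty+q_\infty)=(\hat\varphi-\hat\psi)(2c-1)\le\norm{\hat\varphi-\hat\psi}.
\]
The reverse inequality is Lemma~\ref{lem:lipschitz}.
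\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Lemma~\ref{lem:lipschitz} and unitary invariance give $d(\varphi,\psi)\ge\norm{\hat\varphi-\hat\psi}$. For the converse, apply Lemma~\ref{lem:nearest} in the self-adjoint part of $L^2(\M)$, with $\eta=h_\psi^{1/2}$ and with $C$ the closure of $\{uh_\varphi^{1/2}u^*:u\in\U(\M)\}$. The perturbed vector $\eta'$ and the maximizer $\xi'$ are positive, so $\eta'=h_{\psi'}^{1/2}$ and $\xi'=h_{\varphi'}^{1/2}$ for some $\varphi',\psi'\in\M_*^+$. Squaring is continuous from $L^2(\M)$ to $L^1(\M)$. Hence $\norm{\psi-\psi'}\to0$ as $\eps\to0$, and $d(\varphi,\varphi')=0$, which implies $\hat{\varphi'}=\hat\varphi$. Since $C$ is invariant under unitary conjugation, Proposition~\ref{prop:variation} applies to $\varphi',\psi'$. Together with Lemma~\ref{lem:lipschitz}, it yields
\[
 d(\varphi,\psi)\le\norm{\varphi'-\psi'}+\norm{\psi'-\psi}=\norm{\hat\varphi-\hat{\psi'}}+\norm{\psi'-\psi}\le\norm{\hat\varphi-\hat\psi}+2\norm{\psi'-\psi}.
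\]
Let $\eps\to0$.
\end{proof}

In type $\III_1$ we have $\Z=\CC$, so $d$ vanishes on pairs of states. This is the theorem of \cite{CS}.

\section{Embezzlement and the type of a factor}

\subsection{Quantification of embezzlement}

Let $\omega\in S_*(\M)$, and let $\psi$ be a state on $M_n$ whose density matrix has nonzero eigenvalues $p_j$, counted with multiplicity. In an eigenbasis, $e_{\omega\ox\psi}$ is diagonal with nonzero entries $e_{p_j\omega}$. By \eqref{eq:scaling},
\begin{equation}\label{eq:product}
 (\omega\ox\psi)^\wedge=\sum_jp_j\,\hat\omega\circ\theta_{\log p_j}.
\end{equation}
If $\M$ is properly infinite, choose isometries $v_j\in\M$ with orthogonal ranges. The state $\omega_\psi=\sum_jp_jv_j\omega v_j^*$ on $\M$ then has $e_{\omega_\psi}=\sum_jv_je_{p_j\omega}v_j^*$, so that
\begin{equation}\label{eq:internal}
 \hat{\omega_\psi}=(\omega\ox\psi)^\wedge .
\end{equation}
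Formula \eqref{eq:product} and the next lemma are due to \cite[Secs.~5.2, 5.3]{LSWW}, whose argument we include.

\begin{lemma}\label{lem:kappa}
$\kappa(\omega)=\sup_{s\in\RR}\norm{\hat\omega\circ\theta_s-\hat\omega}$ for every $\omega\in S_*(\M)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:distance}, $\kappa(\omega)$ is the diameter of the set of all functionals \eqref{eq:product}. This set lies in the convex hull of the orbit of $\hat\omega$, and the convex hull has the same diameter as the orbit. Conversely, the set contains $\hat\omega\circ\theta_{-\log m}$ for every $m\in\NN$, and the numbers $\log m-\log m'$ are dense in $\RR$.
\end{proof}

\subsection{The best states}

The link between the dichotomy for $\kmin$ and invariant measures is credited in \cite{LSWW} to Marrakchi. The use of the Koopman representation in the first implication below is standard, cf.\ \cite{AIM}.

\begin{theorem}\label{thm:min}
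For a von Neumann algebra $\M$, the following are equivalent:
\begin{enumerate}[(a)]
 \item $\kappa(\omega)<2$ for some $\omega\in S_*(\M)$,
 \item $\Z$ has a $\theta$-invariant normal state $\chi$,
 \item $\M$ has an embezzling state.
\end{enumerate}
They fail if $\M$ is semifinite. If they hold and $\M$ is a factor, then $\kappa(\omega)<2$ for all $\omega\in S_*(\M)$.
\end{theorem}

\begin{proof}
(c) $\Rightarrow$ (a) is trivial. If $\M$ is semifinite, the projections $1\ox1_{[n,n+1)}\in\Z$, $n\in\ZZ$, are translates of each other and sum to $1$, so (b) fails.

(a) $\Rightarrow$ (b): Let $U_s$ be the canonical unitaries implementing $\theta_s$ on $L^2(\Z)$, and let $\zeta=\hat\omega^{1/2}$. The inequality $(\sqrt a-\sqrt b)^2\le|a-b|$ and Lemma~\ref{lem:kappa} give $\norm{U_s\zeta-\zeta}^2\le\kappa(\omega)$, that is, $\ip\zeta{U_s\zeta}\ge1-\kappa(\omega)/2>0$. The vector of least norm in the closed convex hull of $\{U_s\zeta\}$ is therefore nonzero. By uniqueness it is invariant, and after normalization it defines $\chi$.

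(b) $\Rightarrow$ (c): As we just saw, $\chi$ vanishes on the semifinite summand, so we may assume that $\M$ has type $\III$. The fixed point algebra $\Z^\theta$ is contained in $\M$. Choose $\omega\in S_*(\M)$ that agrees with $\chi$ on $\Z^\theta$. By \eqref{eq:massr}, so does $\hat\omega$. For $z=z^*\in\Z$, the Markov--Kakutani theorem gives a fixed point $z_0$ in the ultraweakly closed convex hull of the orbit of $z$, and
\[
 \chi(z)=\chi(z_0)=\hat\omega(z_0)\le\sup_s\hat\omega(\theta_s(z)).
\]
By the Hahn--Banach theorem, for each $\eps>0$ there is a finite convex combination $\sigma=\sum_ic_i\,\hat\omega\circ\theta_{s_i}$ with $\norm{\sigma-\chi}<\eps$. After a small change of the weights, we may assume that $c_i=m_ie^{s_i}/K$ with $m_i\in\NN$ and $K=\sum_im_ie^{s_i}$. Let $\psi$ be a matrix state with eigenvalues $e^{s_i}/K$, repeated $m_i$ times. By \eqref{eq:product} and \eqref{eq:internal}, $\hat{\omega_\psi}=\sigma\circ\theta_{-\log K}$. Since $\chi$ is invariant, $\norm{\hat{\omega_\psi}-\chi}<\eps$.

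We can thus choose $\omega_n\in S_*(\M)$ with $\norm{\hat\omega_n-\chi}<2^{-n}$. By Theorem~\ref{thm:distance}, conjugating them one after another by unitaries, we can arrange that $\norm{\omega_{n+1}-\omega_n}<2^{1-n}$. The limit $\omega_\infty$ satisfies $\hat\omega_\infty=\chi$, and it is embezzling by Lemma~\ref{lem:kappa}.

For the last claim, let $\M$ be a factor satisfying (b), and let $\omega\in S_*(\M)$. By ergodicity, $\chi$ is faithful. The support $c$ of $\hat\omega$ is the central support of $e_\omega$. For $s\ge0$ we have $\theta_s(e_\omega)\le e_\omega$, hence $\theta_s(c)\le c$. Applying $\chi$ shows that equality holds, so $c=1$. The density of $\hat\omega$ with respect to $\chi$ is therefore nonsingular, and there are $\eps>0$ and a projection $g\in\Z$ with $\chi(g)\ge\frac23$ and $\hat\omega\ge\eps\chi(g\,\cdot\,)$. Both $\hat\omega$ and $\hat\omega\circ\theta_s$ dominate $\eps\chi(g\,\theta_{-s}(g)\,\cdot\,)$, which has norm at least $\eps/3$. Hence $\kappa(\omega)\le2-2\eps/3$.
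\end{proof}

\subsection{The worst states}

Recall the positive unital map $R=\int_0^\infty e^{-r}\theta_{-r}\,dr$ on $\Z$.

\begin{theorem}\label{thm:max}
For every von Neumann algebra $\M$,
\begin{equation}\label{eq:max}
 \kmax(\M)=\sup_{s\in\RR}\norm{(\theta_s-\id)R}_{\Z\to\Z}.
\end{equation}
For a factor of type $\III_\lambda$, $0\le\lambda\le1$, this number is $2\frac{1-\sqrt\lambda}{1+\sqrt\lambda}$.
\end{theorem}

The following lemma is all that we need to know about the range of $\omega\mapsto\hat\omega$.

\begin{lemma}\label{lem:resolvent}
For $z=z^*\in\Z$, we have $\sup\{\hat\omega(\theta_t(z)):\omega\in S_*(\M),\ t\in\RR\}=\max\Sp(Rz)$.
\end{lemma}

\begin{proof}
Subtracting a scalar from $z$ and using \eqref{eq:scaling}, it suffices to show that $Rz\le0$ if and only if $\hat\varphi(z)\le0$ for all $\varphi\in\M_*^+$. For $\delta>0$, let $w_\varphi=1_{(1,e^\delta]}(h_\varphi)=e_\varphi-\theta_\delta(e_\varphi)$. The scaling of the trace and \eqref{eq:scaling} give
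\begin{equation}\label{eq:window}
 \tau(w_\varphi Rz)=\hat\varphi\big(Rz-e^{-\delta}\theta_{-\delta}(Rz)\big)=\int_0^\delta e^{-r}\hat\varphi(\theta_{-r}(z))\,dr=\int_0^\delta\hat{e^{-r}\varphi}(z)\,dr .
\end{equation}
If $Rz\le0$, divide by $\delta$ and let $\delta\to0$ to obtain $\hat\varphi(z)\le0$.

Otherwise, $q=1_{(2\eps,\infty)}(Rz)$ is nonzero for some $\eps>0$. The map $s\mapsto\theta_s(Rz)$ is norm continuous, so we can fix $\delta$ such that $\theta_s(q)\le1_{[\eps,\infty)}(Rz)$ for $|s|<\delta$. Since $\bigvee_{c>0}w_{c\varphi}=s(\varphi)$, there is a $\varphi\in\M_*^+$ with $qw_\varphi\ne0$. The projection
\[
 p=\bigvee_{s\in\RR}\theta_s(qw_\varphi)
\]
lies in the abelian von Neumann algebra generated by $\Z$ and $h_\varphi$. It also lies in $\M$, being $\theta$-invariant. Hence $\varphi'=p\varphi p$ satisfies $w_{\varphi'}=pw_\varphi\ne0$. As $\theta_s(w_\varphi)w_\varphi=0$ for $|s|\ge\delta$,
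\[
 w_{\varphi'}\le\bigvee_{|s|<\delta}\theta_s(q)\le1_{[\eps,\infty)}(Rz).
\]
Thus $\tau(w_{\varphi'}Rz)>0$, and \eqref{eq:window} shows that $\hat{e^{-r}\varphi'}(z)>0$ for some $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Applying Lemma~\ref{lem:resolvent} to $\Re(e^{i\alpha}z)$ for all $\alpha\in\RR$ gives $\sup_{\omega,t}|\hat\omega(\theta_t(z))|=\norm{Rz}$ for every $z\in\Z$. By Lemma~\ref{lem:kappa},
\[
 \kmax(\M)=\sup_s\,\sup_{\norm z\le1}\,\sup_{\omega,t}\,\big|\hat\omega\big(\theta_t(\theta_s(z)-z)\big)\big|=\sup_s\,\sup_{\norm z\le1}\norm{R(\theta_s(z)-z)},
\]
which is \eqref{eq:max}. In type $\III_1$, the right-hand side vanishes.

In type $\III_0$, \eqref{eq:arveson} gives $\norm{(\theta_s-\id)R}\ge|e^{i\nu s}-1|/|1+i\nu|$ for all $\nu$. Taking $s=\pi/\nu$ and letting $\nu\to0$, we get $\kmax(\M)=2$.

In type $\III_\lambda$ with $0<\lambda<1$, write $\theta_s(z)(t)=z(t-s)$ on $\RR/\gamma\ZZ$. Then $Rz(t)=\int_0^\gamma k(r)z(t+r)\,dr$, where $k$ is the $\gamma$-periodic function with $k(r)=e^{-r}/(1-\lambda)$ on $[0,\gamma)$. For $0\le s<\gamma$, the translate $k(\,\cdot-s)$ equals $e^sk\ge k$ on $[s,\gamma)$ and $\lambda e^sk\le k$ on $[0,s)$. Both functions have integral one over a period, so
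\[
 \norm{(\theta_{-s}-\id)R}=\int_0^\gamma|k(r-s)-k(r)|\,dr=2(e^s-1)\int_s^\gamma k(r)\,dr=2\,\frac{1+\lambda-e^{-s}-\lambda e^s}{1-\lambda}.
\]
As in \cite[Sec.~5.3]{LSWW}, the best choice is $e^{-s}=\sqrt\lambda$, which gives $2(1-\sqrt\lambda)^2/(1-\lambda)=2\frac{1-\sqrt\lambda}{1+\sqrt\lambda}$.
\end{proof}

Together with the next corollary, this also recovers the diameters of \cite{CHS}.

\begin{corollary}\label{cor:diameter}
If $\M$ is a factor other than a matrix algebra, then $\diam(S_*(\M)/\!\sim)=\kmax(\M)$.
\end{corollary}

\begin{proof}
Let $\varphi,\psi\in S_*(\M)$, and let $z\in\Z$ be a self-adjoint contraction. By ergodicity, every nonzero spectral projection of $Rz$ overlaps some translate of any other. With Lemma~\ref{lem:resolvent}, this gives
\[
 (\hat\varphi-\hat\psi)(z)\le\max\Sp(Rz)-\min\Sp(Rz)=\sup_s\norm{\theta_s(Rz)-Rz}\le\kmax(\M).
\]
By Theorem~\ref{thm:distance}, the diameter is at most $\kmax(\M)$. If $\M$ is properly infinite, \eqref{eq:internal} shows that $\kappa(\omega)=\sup_{\psi,\phi}d(\omega_\psi,\omega_\phi)$, which gives the reverse inequality. If $\M$ has type $\II_1$ with tracial state $\tau_0$, the distance $d$ between $\tau_0$ and $\tau_0(p\,\cdot\,)/\tau_0(p)$ is $2(1-\tau_0(p))$ for each nonzero projection $p$. The diameter is then $2\ge\kmax(\M)$.
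\end{proof}

\subsection{Classification of factors via embezzlement}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:min}, either $\kappa$ is identically $2$, or an embezzling state exists and $\kappa<2$ on all normal states. The first case holds in types $\I$ and $\II$. The second holds in type $\III_\lambda$, $0<\lambda\le1$, because a circle and a point carry invariant probability measures. Theorem~\ref{thm:max} gives the remaining entries of the table, and Corollary~\ref{cor:diameter} gives the statement about the diameter.

It remains to realize both cases in type $\III_0$, for which we only need suitable properly ergodic flows (Section~\ref{sec:fow}). An irrational linear flow on the torus preserves a probability measure, so it gives $\kmin=0$. For the other case, take the two-sided shift on the paths of the simple random walk on $\ZZ$, with counting measure as the stationary measure. It preserves an infinite nonatomic measure, and it is ergodic because the walk is irreducible and recurrent \cite{HR}. Its suspension under a constant ceiling is a properly ergodic flow preserving an infinite measure. An invariant probability density for this flow would be constant, which is impossible. Hence $\kmin=2$.
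\end{proof}

\end{document}
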